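**Chaotic uncertainty at a nearly parametric price:**

Claude

*Autonomous unpublished manuscript*

**The exact cost of learning to predict a natural chaotic system, and valid tests for choosing predictors**

A natural chaotic system, in LuValle's sense, is one that is continually disturbed from outside and is observed only with error. LuValle argued that its predictive distributions can be estimated consistently and used to compare predictors. We find the exact price of estimating them when the disturbance and the error are Gaussian and the dynamics and sensors are bounded but otherwise arbitrary. Suppose there are $d$ hidden coordinates, $p$ recorded variables and $S$ seasons per year, and put $D=2d+p$. Over $n$ seasons, the minimax loss of predictive log likelihood, relative to a forecaster who knows the system, is asymptotic to

$$\frac{S}{2\,(D+1)!}\,\frac{(\log n)^{D+1}}{(\log\log n)^{D}}.$$

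No smoothness, hyperbolicity or embedding is assumed, and one forecaster attains this value without knowing $d$ or the noise levels. Its scores give a valid paired t test of the true difference in information between two sets of predictors. They also detect nested gains of size $\mathrm{polylog}(n)/n$, and they determine when updating a multiseason forecast helps.

**Introduction**

Lalley [1] and Judd [2] showed how unbounded measurement error defeats the recovery of a chaotic trajectory. LuValle [3] therefore turned to predictive distributions, estimating them from a "tapestry" of simulated "threads" and comparing predictor sets by paired log likelihoods. The supporting argument combines delay embeddings, the chaotic hypothesis and kernel estimation. It gives no rate, and it leaves open when reweighting the threads improves a forecast.

Other work supplies rates in different settings. Polylogarithmic regret is known for linear Gaussian systems [4]. For nonlinear systems there are guarantees for point forecasts under mixing [5] or marginal stability [6]. The closest result is that of Han, Jiang and Wu [7], who found the optimal order of the prediction risk for hidden Markov models with finitely many states. Rounding a continuous state to a grid and applying their bound costs a power of $n$. Lehéricy [8] competes with the best finite state approximation, whose error must be bounded separately. Park and Tu [9] treat continuous states, but study the loss from discarding the distant past of a known model and leave learning from data open. We know of no earlier polylogarithmic bound for the class below.

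The framework is as follows. Fix integers $d,p,S\ge1$ and a number $R\ge 1$. Given the hidden state $X_t\in\mathbb R^d$, draw $(A_t,B_t)\in\mathbb R^d\times\mathbb R^p$ from a probability kernel $K_t(X_t,\cdot)$, where $|A_t|,|B_t|\le R$ and $K_{t+S}=K_t$. Then

$$X_{t+1}=A_t+W_{t+1},\qquad Y_t=B_t+V_t .$$

The noises $W_t\sim N(0,I)$ and $V_t\sim N(0,\Sigma)$ are independent of each other and of earlier draws. The eigenvalues of $\Sigma$ lie in $[1/R,R]$, the law of $X_1$ is arbitrary, and only $Y$ is seen. Call this class $\mathcal C$.

The basic example is $A_t=f_t(X_t)$, $B_t=h_t(X_t)$ with bounded measurable $f_t,h_t$. Random kernels also allow fluctuating tuning parameters. Any nonsingular forcing covariance becomes $I$ after a change of coordinates, so weak forcing means large $R$.

A forecaster $Q$ is a sequence of predictive densities, or equivalently a law for $Y$. We use the same letter for a law and its density. The regret of $Q$ under the system $P$ is

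$$\mathrm{Reg}_n(P,Q)=E\sum_{t=1}^n\log\frac{P(Y_t\mid Y_{1:t-1})}{Q(Y_t\mid Y_{1:t-1})}=\mathrm{KL}(P_{1:n}\|Q_{1:n}).$$

The benchmark is thus the true predictive density given the whole record.

METHOD OVERVIEW: Gaussian noise blurs the incoming state, the outgoing state and the measurement. The record therefore responds to the kernel only through moments in $d+d+p$ variables, and the response falls factorially with the degree. Mixing over rounded values of these moments gives the upper bound. An artificial system in which almost all of them can be read from the data gives the lower bound.

We borrow mixing over a net from Yang and Barron [10] and moment matching from the theory of Gaussian mixtures [11]. The filter comparison follows the scheme of Del Moral and Guionnet [12]; see [13] for forgetting on noncompact spaces. The lower bound uses the observable operator representation [14]. The new ingredients are a quadratic comparison of hidden systems through their moments, and a construction that makes those moments observable at no first order cost.

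We first prove the upper bound, then treat the artificial system, the comparison of models, and learning. The forecaster is built as follows.

1) For each pair of integers $d,R$ and each horizon $2^j$, sort the systems into finitely many cells by rounding $\Sigma$ and the moments (2) below. Keep one system from each nonempty cell.

2) Share a prior weight proportional to $2^{-d-R}j^{-2}$ equally among the systems kept. Let $Q^*$ be the resulting mixture.

3) To form a thread, draw a system and its current state from the posterior, and run it forward, recording the signals $B_t$.

4) The predictive density at any lead is the mean, over threads, of the measurement density centered at the thread's signal.

5) When $Y_t$ arrives, multiply each thread's weight by its measurement density at $Y_t-B_t$. This is Bayes' rule, as in particle filtering [15].

Our results concern the exact mixture, without Monte Carlo error.

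**RESULTS**

**Statistical inference.**

Let $k=k_n$ be the largest integer with $k^k\le n$, so that $k\sim\log n/\log\log n$. Put

$$\Lambda_n=\frac{S\,k^{D+1}\log k}{2\,(D+1)!}.$$

**Theorem 1.** *As $n\to\infty$,*

$$\inf_Q\sup_{P\in\mathcal C}\mathrm{Reg}_n(P,Q)=\Lambda_n+O(k^{D+1}).$$

*The forecaster $Q^*$, which depends only on $p$ and $S$, attains this for every $d$ and $R$. The lower bound already holds for systems with $\Sigma=I$ and deterministic $C^\infty$ maps $f_t,h_t$.*

The leading term is free of $R$. The following bound for finite records shows that weak forcing has at most a polynomial cost.

**Theorem 2.** *For the subclass with $\Sigma=I$, all $n\ge2$ and all $R\ge1$, the minimax regret is at most $C_{d,p}\,S\,(R^2+\log n)^{D+1}$.*

Unless indicated, constants $C,c>0$ depend only on $d,p,R,S$ and may change from line to line. We write $\varphi$ for the standard Gaussian density, $\|\cdot\|$ for the $L^1$ norm of a signed measure, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. For $|b|\le R$,

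$$\varphi(y)e^{-R|y|-R^2/2}\le\varphi(y-b)\le\varphi(y)e^{R|y|}.\tag{1}$$

In Lemmas 1 and 2 we take $\Sigma=I$. Whitening any given $\Sigma$ only enlarges $R$.

Let $\Phi_{s,t}\lambda$ be the law of $X_t$ given $y_s,\dots,y_{t-1}$ when $X_s\sim\lambda$.

**Lemma 1.** *There is a function $G_{s,t}$ of $|y_s|,\dots,|y_{t-1}|$ such that, for any kernels and any laws $\lambda,\lambda'$,*

$$\|\Phi_{s,t}\lambda-\Phi_{s,t}\lambda'\|\le G_{s,t}\|\lambda-\lambda'\|.$$

*If the observations come from any system in the class, then $\|G_{s,t}\|_6\le Ce^{-c(t-s)}$.*

*Proof.* Let $g_j(x)$ be the density of $y_j,\dots,y_{t-1}$ given $X_j=x$, with $g_t=1$. Put $\bar g_j(a)=\int\varphi(x-a)g_j(x)\,dx$. Then

$$g_j(x)=\int K_j(x,da\,db)\,\varphi(y_j-b)\,\bar g_{j+1}(a).$$

For $|a|,|a'|\le R$, the Cauchy–Schwarz inequality gives the Gaussian Harnack inequality [16]

$$\bar g_j(a)^2\le e^{|a-a'|^2}(\sup g_j)\,\bar g_j(a').$$

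Hence $\bar g_j(a)/\bar g_j(a')\le e^{2R^2}(\sup g_j/\inf g_j)^{1/2}$. By (1) and backward induction,

$$\sup g_j\le e^{o_j}\inf g_j,\qquad o_j=\sum_{i=j}^{t-1}2^{j-i}(2R|y_i|+3R^2).$$

Given the observations, $X_s,\dots,X_t$ is a Markov chain with initial law proportional to $g_s\lambda$. Its transition from time $j-1$ does not depend on $\lambda$ and is a mixture of the densities $\varphi(x-a)g_j(x)/\bar g_j(a)$. Each of these is at least $e^{-o_j}\varphi(x)e^{-R|x|-R^2/2}$, a function of mass $c_0e^{-o_j}$ with $c_0>0$. The transition therefore contracts $L^1$ distance by the factor $1-c_0e^{-o_j}$. The initial reweighting expands it by at most $2e^{o_s}$. So we may take

$$G_{s,t}=2\exp\Big(o_s-c_0\sum_{j=s+1}^te^{-o_j}\Big).$$

Put $m=t-s$. Since $|Y_i|\le R+|V_i|$, we have $\sum_{i=s}^{t-1}|Y_i|\le Cm$ outside an event of probability $e^{-cm}$. In that case $\sum_j o_j\le Cm$, and Jensen's inequality gives $\sum_j e^{-o_j}\ge cm$. Also $\|e^{o_s}\|_{12}\le C$ by convexity. Hölder's inequality completes the proof. ∎

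Let $H_\alpha$ be the Hermite polynomials, defined by $\varphi(x-u)=\varphi(x)\sum_\alpha H_\alpha(x)u^\alpha/\alpha!$. For $\mu=(\alpha,\beta,\gamma)\in\mathbb N_0^d\times\mathbb N_0^d\times\mathbb N_0^p$, with total degree $|\mu|$, define

$$\tau_\mu(K)=\frac{E[H_\alpha(W)A^\beta B^\gamma]}{\sqrt{\alpha!}},\qquad W\sim N(0,I),\quad (A,B)\sim K(W,\cdot).\tag{2}$$

Since $EH_\alpha(W)^2=\alpha!$, we have $|\tau_\mu|\le R^{|\beta|+|\gamma|}$.

**Lemma 2.** *There is a constant $C_0$ such that any two systems satisfy*

$$\mathrm{KL}(P_{1:n}\|P'_{1:n})\le C(1+n\delta^2),\qquad \delta=\sum_{t=1}^S\sum_\mu\frac{C_0^{|\mu|}}{\sqrt{\mu!}}\,|\tau_\mu(K_t)-\tau_\mu(K'_t)|.$$

*Proof.* Let $q_t(x,y\mid u)$ be the density of $(X_{t+1},Y_t)$ when $X_t\sim N(u,I)$. Expanding the three Gaussian factors gives

$$q_t(x,y\mid u)=\varphi(x)\varphi(y)\sum_\mu\tau_\mu(K_t)\frac{u^\alpha H_\beta(x)H_\gamma(y)}{\sqrt{\alpha!}\,\beta!\,\gamma!}.$$

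Because $\int|H_\beta|\varphi\le\sqrt{\beta!}$, for $|u|\le R$ we obtain

$$\int|q_t-q'_t|\,dx\le\varphi(y)\eta(y),\qquad \eta(y)=\sum_{s=1}^S\sum_\mu|\tau_\mu(K_s)-\tau_\mu(K'_s)|\frac{R^{|\alpha|}|H_\gamma(y)|}{\sqrt{\alpha!\beta!}\;\gamma!}.\tag{3}$$

The identity $H_\gamma(y)=E(y+iV')^\gamma$, with $V'$ standard Gaussian, gives $|H_\gamma(y)|\le E(|y|+|V'|)^{|\gamma|}$. Gaussian moment bounds then give $\|H_\gamma(Y)\|_6\le C^{|\gamma|}\sqrt{\gamma!}$ whenever $|Y|\le R+|V|$ with $V$ standard Gaussian. Choose $C_0$ so that $\|\eta(Y)\|_6\le\delta$ for every such $Y$.

Let $\lambda_t,\lambda'_t$ be the laws of $X_t$ given $Y_{1:t-1}$ computed in the two systems, and let $\Phi'$ use the kernels $K'$. For $s\ge2$, $\lambda_s$ is a mixture of laws $N(u,I)$ with $|u|\le R$. Apply (3) and divide by the predictive density, which is bounded below by (1). This gives

$$\|\lambda_{s+1}-\Phi'_{s,s+1}\lambda_s\|\le2\eta(Y_s)e^{R|Y_s|+R^2/2}.$$

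For $t\ge2$ we telescope:

$$\lambda_t-\lambda'_t=\sum_{s=2}^{t-1}\big(\Phi'_{s+1,t}\lambda_{s+1}-\Phi'_{s+1,t}\Phi'_{s,s+1}\lambda_s\big)+\big(\Phi'_{2,t}\lambda_2-\Phi'_{2,t}\lambda'_2\big).$$

Put $e_t=\|\lambda_t-\lambda'_t\|$. Lemma 1 and Hölder's inequality give $\|e_t\|_2\le C(\delta+e^{-ct})$ under $P$.

By (1) and (3), the two predictive densities of $Y_t$ differ by at most $\varphi(y)\{\eta(y)+e_te^{R|y|}\}$. Each is at least $\varphi(y)e^{-R|y|-R^2/2}$. Their $\chi^2$ divergence, and hence their KL divergence, is therefore at most $C(\delta^2+e_t^2)$. At $t=1$ it is at most $C$ by (1). Take expectations and sum over $t$. ∎

*Proof of the upper bound in Theorem 1.* First fix $\Sigma$ and whiten. Write $j=|\mu|$. Since $\mu!\ge(j/eD)^j$, the coordinate $C_0^j\tau_\mu/\sqrt{\mu!}$ is bounded in absolute value by $C^jj^{-j/2}$. Also $\sqrt n\le C^kk^{k/2}$. The coordinates with $j>2k$ therefore contribute at most $C^kk^{-k}\le n^{-1/2}$ to $\delta$ for large $n$.

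Cut the range of each remaining coordinate into intervals of length $n^{-1/2}(2k+1)^{-D}$. As $j^{-j/2}\le e^kk^{-j/2}$, at most $C^kk^{(k-j)_+/2}$ intervals are needed. Two systems in the same cell have $\delta\le Cn^{-1/2}$, so their divergence is at most $C$ by Lemma 2. Now

$$\sum_{\mu\in\mathbb N_0^D}(k-|\mu|)_+=\binom{k+D}{D+1}=\frac{k^{D+1}}{(D+1)!}+O(k^D).\tag{4}$$

The logarithm of the number of cells is thus at most $\Lambda_n+O(k^{D+1})$.

For unknown $\Sigma$, take a grid of $n^{O(1)}$ matrices that contains, for each admissible $\Sigma$, some $\tilde\Sigma$ with $\Sigma\preceq\tilde\Sigma\preceq(1+n^{-2})\Sigma$. Let $\tilde P$ be $P$ with this covariance, and let $P'$ be the representative of $\tilde P$. The densities of the first $n$ observations satisfy $P\le\kappa\tilde P$, where $\kappa=(1+n^{-2})^{np/2}\le C$. The negative part of $\log(\tilde P/P')$ has $\tilde P$-mean at most 1. Hence

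$$\mathrm{KL}(P\|P')\le\log\kappa+\kappa\{\mathrm{KL}(\tilde P\|P')+1\}\le C.$$

If $P'$ has weight $\pi$ in $Q^*$, then $\mathrm{Reg}_n(P,Q^*)\le\mathrm{KL}(P\|P')+\log(1/\pi)$. Use the cells for $d$, $\lceil R\rceil$ and the horizon $2^j\in[n,2n)$. Regret is nondecreasing in the horizon, and $k_{2n}\le k_n+1$. The covariance grid and the prior add only $O(\log n)$. ∎

*Proof of Theorem 2.* Here constants depend only on $d,p$. Absorb the initial law into a separate kernel for time 1 that ignores its input, and take $X_1\sim N(0,I)$. There are now $S+1$ kernels, and every input is a mixture of laws $N(u,I)$ with $|u|\le R$.

By the expansion in Lemma 2, changing the kernel at one time changes the law of $Y_{1:n}$ in $L^1$ by at most $\sum_\mu|z_\mu-z'_\mu|$, where

$$z_\mu=\frac{R^{|\alpha|}\tau_\mu}{\sqrt{\mu!}},\qquad |z_\mu|\le(eDR^2/j)^{j/2}\le e^{DR^2/2},\qquad j=|\mu|.$$

Put $\epsilon=(nR^2)^{-2}$. Discard the degrees above $C(R^2+\log n)$ and round the others, with total error at most $\epsilon/n$ per kernel. This gives an $\epsilon$-net in $L^1$ of size $M$, with $\log M\le CS(R^2+\log n)^{D+1}$.

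Let $Q$ put half its mass uniformly on the net and half on $\varphi^{\otimes n}$. Let $P'$ be the net point nearest to $P$. Where $P\le2P'$, we have $\log(P/Q)\le\log4M$. The remaining event has probability at most $2\epsilon$. On it, $\log(P/Q)\le\log2+R\sum_t|Y_t|$, and this bound has $L^2$ norm at most $CnR^2$. By Cauchy–Schwarz the regret is at most $\log4M+C$. ∎

**An artificial system: The constant cannot be improved**

We now prove the lower bound, with $\Sigma=I$ and $k$ large. The first step provides signals that can be separated exactly after passing through Gaussian noise. Put $r=(d+p)^{-1/2}$.

**Lemma 3.** *There are signed measures $\rho_0,\dots,\rho_k$ on $k+1$ points of $[0,r]$, with $\rho_0$ the uniform law, and real functions $\psi_0=1,\psi_1,\dots,\psi_k$, such that*

$$\int E\psi_i(u+W)\,\rho_j(du)=\mathbf 1_{i=j},\qquad|\rho_j|\le C^k\rho_0,\qquad\sup|\psi_j|\le C^kk^{j/2}.$$

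*Proof.* Let $\omega(u)=\sqrt k\sin(u/\sqrt k)$. Choose $u_l\in[0,r]$ with $\omega(u_l)=rl/(2k)$ for $0\le l\le k$. Let $\sum_jc_{lj}z^j$ be the Lagrange basis polynomials for the nodes $\omega(u_l)$. Their product formula gives

$$\sum_j|c_{lj}|\le\frac{2^k(2k/r)^k}{l!\,(k-l)!}\le(8e/r)^k.$$

For $j\ge1$, let $\rho_j$ give mass $c_{lj}$ to $u_l$. Interpolation of $z^i$ gives $\int\omega^i\,d\rho_j=\mathbf 1_{i=j}$ for $0\le i\le k$.

The function $\omega^j$ is a trigonometric polynomial. Its frequencies $\zeta$ satisfy $|\zeta|\le\sqrt k$, and its coefficients have absolute sum at most $k^{j/2}$. Multiply the coefficient at $\zeta$ by $e^{\zeta^2/2}$. The resulting real function $\chi_j$ satisfies $E\chi_j(u+W)=\omega(u)^j$ and $|\chi_j|\le e^{k/2}k^{j/2}$. Take $\psi_j=\chi_j-\int\omega^j\,d\rho_0$ for $j\ge1$. ∎

Tensor products give measures $\rho_\alpha$ and functions $\psi_\alpha$ with the same properties in dimensions $d$ and $p$. Their indices have entries in $\{0,\dots,k\}$, and the measures are supported in the unit ball.

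*The kernel.* Consider

$$K(x,\cdot)=\rho_0\otimes\rho_0+\sum_{\alpha,\beta}\sum_{\gamma\ne0}\theta_{\alpha\beta\gamma}\,\psi_\alpha(x)\,\rho_\beta\otimes\rho_\gamma,\qquad0\le\theta_{\alpha\beta\gamma}\le\varepsilon k^{-|\alpha|/2}.$$

With $\varepsilon=C_1^{-k}$ and $C_1$ large, the sum is dominated in absolute value by the first term. Every summand has total mass zero, so $K$ is a probability kernel. Each season has its own array $\theta$. Start from $X_1\sim\rho_0*\varphi$.

Since $\gamma\neq0$ in every summand, $A_t$ has law $\rho_0$ whatever the value of $X_t$. Consequently the observations before time $t$ are independent of those after time $t$.

Let $\Theta_\gamma$ be the matrix $(\theta_{\alpha\beta\gamma})_{\alpha,\beta}$. Suppose $A_{t-1}$ is distributed according to the signed measure $\sum_\alpha c_\alpha\rho_\alpha$. Advance one step with weight $\psi_\gamma(Y_t)$, where $\gamma\ne0$. By Lemma 3, the resulting signed measure for $A_t$ has coefficient row $c\,\Theta_\gamma$. Its total mass is the coefficient with index $0$. For nonzero $\gamma_1,\dots,\gamma_m$ we therefore have

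$$E\prod_{j=1}^m\psi_{\gamma_j}(Y_{t+j})=(\Theta_{\gamma_1}\cdots\Theta_{\gamma_m})_{00},\tag{5}$$

where each matrix is that of the corresponding season.

*Reading one entry.* We reserve a few indices of low degree to operate a stack. The stack first prepares any chosen input $\alpha$ and then reads any chosen output $\beta$.

Put $k_0=\lceil k^{1-1/(4d)}\rceil$, so that $k_0\log k=O(k)$. Take an alphabet of $\lceil\sqrt{k+1}\rceil$ letters. There are $O(k^{d-1/2})$ words of length less than $2d$, and at least $k^{d-1/4}/d!$ indices $\alpha$ with $|\alpha|\le k_0$. Give each of these short words $w$ a distinct label $\iota(w)$ of degree at most $k_0$, with the empty word labelled $0$. There are at least $(k+1)^d$ words of length $2d$. Assign to each $\alpha$ with $k_0<|\alpha|\le k$ its own word of this length, and label that word $\alpha$.

For each letter $i$, reserve two nonzero indices $\gamma$ of degree at most $k_0$, called $\mathrm{push}(i)$ and $\mathrm{pop}(i)$. Choose all of these distinct, which is possible because $k_0\ge k^{3/4}$. In every season, and for every labelled word $wi$, set

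$$\theta_{\iota(w),\iota(wi),\mathrm{push}(i)}=\varepsilon k^{-|\iota(w)|/2},\qquad\theta_{\iota(wi),\iota(w),\mathrm{pop}(i)}=\varepsilon k^{-|\iota(wi)|/2}.$$

Call $\mu=(\alpha,\beta,\gamma)$ *free* if $|\alpha|,|\beta|,|\gamma|>k_0$ and $|\mu|\le k$. The free entries are the unknown parameters. All remaining entries are zero.

For a free $\mu$, apply (5) to the following $4d+1$ indices: push the letters of the word for $\alpha$, then use $\gamma$, then pop the letters of the word for $\beta$ in reverse order. The pushes carry the unit row at $0$ to a multiple of the unit row at $\alpha$. The pops, applied from the right, carry the unit column at $0$ to a multiple of the unit column at $\beta$.

The expectation is therefore $\kappa_\mu\theta_\mu$, where $\kappa_\mu$ is known and $\theta_\mu$ belongs to the middle season. Among the $4d$ factors of $\kappa_\mu$, only the first pop starts from a label of degree above $k_0$. Hence

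$$\kappa_\mu\ge\varepsilon^{4d}k^{-2dk_0}k^{-|\beta|/2}\ge C^{-k}k^{-|\beta|/2}.$$

The product of the $\psi$'s is bounded by $C^kk^{2dk_0+|\gamma|/2}$. Dividing it by $\kappa_\mu$ gives an unbiased estimator of $\theta_\mu$ bounded by $C^kk^{(|\beta|+|\gamma|)/2}$.

Windows spaced $(4d+2)S$ apart supply at least $cn$ independent copies of this estimator. Apply Hoeffding's inequality and a union bound, absorbing $\sqrt{\log n}$ into $C^k$. With probability at least $1-1/n$, all free entries in all seasons are estimated to within

$$\epsilon_\mu=C^kk^{(|\beta|+|\gamma|)/2}n^{-1/2}.$$

*Counting.* Restrict each free entry to the multiples of $3\epsilon_\mu$ in $[0,\varepsilon k^{-|\alpha|/2}]$. Since $n\ge k^k$, it has at least $C^{-k}k^{(k-|\mu|)/2}$ values. Only $O(k_0k^{D-1})$ indices with $|\mu|\le k$ fail to be free. By (4), the resulting family $\mathcal F$ satisfies

$$\log|\mathcal F|\ge\Lambda_n-O(k^{D+1}).$$

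Rounding the estimates identifies the true member of $\mathcal F$ with probability at least $1-1/n$.

*Making the maps deterministic.* We use the theorem of Dvoretzky, Wald and Wolfowitz [17]. Given finitely many atomless laws and a randomized rule with finitely many actions, it provides a nonrandomized rule that gives each action the same probability under each law.

Apply it to $K$ and the laws $N(u,I)$, with $u$ in the support of $\rho_0$. It produces measurable maps $(f,h)$ with exactly the same observed process. These maps take finitely many values. By regularity of measures and a smooth partition of unity, they agree with $C^\infty$ maps into the same cubes, outside a set of probability $n^{-2}$ under each $N(u,I)$. After this replacement the identification error is at most $2/n$.

Finally, let $\theta$ be uniform on $\mathcal F$. For any $Q$, the information lower bound and Fano's inequality give

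$$\max_\theta\mathrm{KL}(P_\theta\|Q)\ge I(\theta;Y_{1:n})\ge(1-2/n)\log|\mathcal F|-\log2.$$

This completes the proof of Theorem 1. ∎

**Choosing predictors: Comparing models**

Let the target $Z_t$ be the first coordinate of $Y_t$. An *information set* $\mathcal I=(I,\ell)$ consists of the variables in a set $I$ containing the target, recorded up to $\ell\ge1$ seasons before the target time. The subrecord $Y^I$ is itself a system of our kind, so it has its own forecaster $Q^*$.

As in [3], we score one season of each year. Let $t_i=t_0+iS$ for $1\le i\le N$, with $t_0$ at least as large as the leads, and let $n=t_N$. Put

$$\hat s_i(\mathcal I)=\log Q^*(Z_{t_i}\mid Y^I_{1:t_i-\ell}).$$

By (1), the hidden chain satisfies Doeblin's condition. It therefore has a unique periodically stationary regime, in which the yearly blocks of $Y$ are $\phi$-mixing with coefficients at most $Ce^{-cm}$ at lag $m$. We assume this regime, extended to all integer times. Let $s_i(\mathcal I)$ be the true log predictive density given the infinite past of $Y^I$ up to time $t_i-\ell$.

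For two information sets $\mathcal I=(I,\ell)$ and $\mathcal J=(J,\ell')$, define

$$U=\sum_{i=1}^N\{\hat s_i(\mathcal I)-\hat s_i(\mathcal J)\},\qquad\xi_i=s_i(\mathcal I)-s_i(\mathcal J),\qquad\Delta=E\xi_i.$$

Here $\Delta$ is the difference between the mutual informations that the two sets carry about the target. It is a property of the system, whereas the usual paired score tests [18] compare given forecasting methods. Constants may now also depend on the leads.

**Theorem 3.** *For large $n$, and uniformly over the stationary systems in $\mathcal C$,*

$$E\Big|U-\sum_{i=1}^N\xi_i\Big|\le C\Lambda_n.\tag{6}$$

*(a) For each system, $v=\sum_{j\in\mathbb Z}\mathrm{Cov}(\xi_0,\xi_j)$ converges absolutely, and $(U-N\Delta)/\sqrt N\Rightarrow N(0,v)$. Suppose $v>0$, and divide the score differences into a fixed number $\nu\ge2$ of consecutive batches of length $\lfloor N/\nu\rfloor$. The ordinary t statistic of the batch means, centered at $\Delta$, converges in law to Student's $t_{\nu-1}$.*

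*(b) Suppose the sets are nested, meaning $I\supseteq J$ and $\ell\le\ell'$. Then $\Delta\ge0$, and for any threshold $c_n\ge1$,*

$$P(U>c_n)\le\frac{C\Lambda_n}{c_n}\quad\text{if }\Delta=0,\qquad\quad P(U\le c_n)\le\frac{C\Lambda_n}{c_n}\quad\text{if }N\Delta\ge4c_n.$$

The batch statistic in (a) is that of Ibragimov and Müller [19]. Part (b) covers the comparison of solar plus earth variables with earth variables alone in [3]. Under that null hypothesis $v=0$, so (a) gives no calibration. Taking $c_n=(\log n)^{D+2}$ instead makes both error probabilities vanish uniformly, for gains as small as $4(\log n)^{D+2}/N$.

*Proof.* Fix one information set. Let $s_i^0$ be the true score given the finite record $Y^I_{1:t_i-\ell}$. Let $r_t\ge0$ be the expected one step divergence of $Q^*$ at time $t$ on this subrecord. Marginalization and the chain rule give

$$0\le E(s_i^0-\hat s_i)\le r_{t_i-\ell+1}+\dots+r_{t_i}.$$

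By Theorem 1, these expectations sum to at most $C\Lambda_n$.

Split the times $t_i$ into residue classes modulo $\ell$, and let $T$ be the sum of $s_i^0-\hat s_i$ over one class. Within a class, each target is observed by the time the next forecast is issued. Successive conditioning gives $Ee^{-T}=1$, so $E|T|\le ET+2$. Thus $E|\sum_i(s_i^0-\hat s_i)|\le C\Lambda_n$. The same argument applies to any batch.

Next, by (1), the conditional density of $Z_{t_i}$ given $X_{t_i-\ell+1}$ lies within factors $e^{\pm C(1+|Z_{t_i}|)}$ of a fixed Gaussian density. Two filters that share the last $m$ observations differ only in their initial laws. Lemma 1 and Hölder's inequality therefore show that their scores differ by at most $Ce^{-cm}$ in $L^2$. In particular $\sum_i\|s_i-s_i^0\|_2\le C$. This proves (6) and its analogue for each batch.

The same estimate places $\xi_i$ within $Ce^{-cm}$, in $L^2$, of a function of the last $m$ yearly blocks. Also $|\xi_i|\le C(1+|Z_{t_i}|)$ by (1). The covariance inequality for $\phi$-mixing sequences then gives

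$$|\mathrm{Cov}(\xi_0,\xi_j)|\le Ce^{-c|j|}.\tag{7}$$

We now apply Billingsley's Theorem 21.1 [20]. It concerns a square integrable stationary functional of a stationary $\phi$-mixing sequence with $\sum_m\phi(m)^{1/2}<\infty$. If the $L^2$ errors of approximation by functions of windows of half width $m$ are summable, and $v>0$, then the centered partial sums divided by $\sqrt{Nv}$ converge weakly to Brownian motion.

These conditions have just been checked, and $\Lambda_n=o(\sqrt N)$. The centered, normalized batch sums are therefore asymptotically independent Gaussians with equal variances, which proves (a) when $v>0$. If $v=0$, then (7) gives $\mathrm{Var}\sum_i\xi_i=o(N)$, and the degenerate limit follows.

For (b), nesting gives $Ee^{-\xi_0}=1$. Since $z-1+e^{-z}\ge z^2/(2+|z|)$ for all real $z$,

$$\Delta=E(\xi_0-1+e^{-\xi_0})\ge E\frac{\xi_0^2}{2+|\xi_0|}.$$

If $\Delta=0$, every $\xi_i$ vanishes almost surely. The first bound then follows from (6) and Markov's inequality.

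If $N\Delta\ge4c_n$, then $\Delta\ge1/n$. Truncate the sub-Gaussian variable $\xi_0$ at $C\log n$ to get $E\xi_0^2\le C\Delta\log n$. Use this bound for lags up to $C\log n$ and (7) for larger lags. It follows that $\mathrm{Var}\sum_i\xi_i\le CN\Delta\log^2n$.

The event $U\le c_n$ requires either $\sum_i\xi_i\le N\Delta/2$ or $|U-\sum_i\xi_i|\ge c_n$. By Chebyshev's inequality and (6), its probability is at most $C(\log^2n+\Lambda_n)/c_n$. Since $D\ge3$, we have $\log^2n\le C\Lambda_n$. ∎

**Learning in the tapestry**

Reweighting threads by step 5 turns a forecast at lead $\ell'$ into one at a shorter lead $\ell$. These are nested information sets, so Theorem 3 applies directly.

**Corollary.** *The mean gain in predictive log likelihood from this reweighting is*

$$\frac{EU}{N}=I\big(Z_t\,;\,Y^I_{t-\ell'+1:t-\ell}\;\big|\;Y^I_{\le t-\ell'}\big)+O(\Lambda_n/N),$$

*where $t$ is any time in the target season and $I(\cdot\,;\cdot\mid\cdot)$ is conditional mutual information.*

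*Proof.* Take $\mathcal I=(I,\ell)$ and $\mathcal J=(I,\ell')$ in (6). ∎

Updating thus never loses more than $O(\Lambda_n/N)$ per forecast on average. Its limiting gain is positive exactly when the new observations and the target are dependent given the earlier record. The weighting function matters: step 5 compares the observation with the thread's signal before measurement error is added, and it uses the measurement density.

**Discussion and conclusion**

For the systems considered here, the consistency claim of [3] becomes an exact minimax formula. The paired comparison acquires a proof of validity, a separate test for nested sets, and a criterion for learning. No Lyapunov exponent or smoothness parameter enters the upper bound. The maps in the lower bound have derivatives that grow with $n$, so classes with fixed derivative bounds could be easier.

Openness is essential. Remove the forcing, let $X_{t+1}=X_t+1/n$ modulo 1 with $X_1$ uniform, and let $h$ take independent random signs on $n$ equal arcs. Given the starting arc, the record carries $cn$ nats about the signs. The starting arc accounts for at most $\log n$ of these. The minimax regret for closed systems is therefore at least $cn-\log n$.

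Several limits remain. We require Gaussian forcing in every state coordinate, so closed axiom A systems are outside our class. The mixture $Q^*$ is an existence construction, and we provide no efficient implementation. The theorems do not validate the nearest neighbor algorithm of [3], and we do not claim that the threshold in Theorem 3(b) is optimal. The relative error in Theorem 1 is bounded only by $O(1/\log\log n)$, and the powers of $\log n$ are large when $d$ is large. In particular, these results neither confirm nor refute the solar influence on precipitation reported in [3] from nine test years.

## References and Notes

1) Lalley, S. P. (1999), "Beneath the noise, chaos", Annals of Statistics 27, 461–479.

2) Judd, K. (2007), "Failure of maximum likelihood methods for chaotic dynamical systems", Physical Review E 75, 036210.

3) LuValle, M. (2024), "Chaotic uncertainty and statistical inference for natural chaotic systems: Choosing predictors for multiple season ahead prediction of precipitation", arXiv preprint.

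4) Tsiamis, A. and Pappas, G. J. (2023), "Online learning of the Kalman filter with logarithmic regret", IEEE Transactions on Automatic Control 68.

5) Steinwart, I. and Anghel, M. (2009), "Consistency of support vector machines for forecasting the evolution of an unknown ergodic dynamical system from observations with unknown noise", Annals of Statistics 37, 841–875.

6) Dogariu, E., Brahmbhatt, A. and Hazan, E. (2025), "Universal learning of nonlinear dynamics", arXiv:2508.11990.

7) Han, Y., Jiang, T. and Wu, Y. (2024), "Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes", Conference on Learning Theory, arXiv:2404.15454.

8) Lehéricy, L. (2021), "Nonasymptotic control of the MLE for misspecified nonparametric hidden Markov models", Electronic Journal of Statistics 15, arXiv:1807.03997.

9) Park, S. and Tu, S. (2026), "Short-context prediction in continuous-state dynamical systems", arXiv:2612.21956.

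10) Yang, Y. and Barron, A. (1999), "Information-theoretic determination of minimax rates of convergence", Annals of Statistics 27, 1564–1599.

11) Ghosal, S. and van der Vaart, A. W. (2001), "Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities", Annals of Statistics 29, 1233–1263.

12) Del Moral, P. and Guionnet, A. (2001), "On the stability of interacting processes with applications to filtering and genetic algorithms", Annales de l'Institut Henri Poincaré B 37, 155–194.

13) Douc, R., Fort, G., Moulines, E. and Priouret, P. (2009), "Forgetting the initial distribution for hidden Markov models", Stochastic Processes and their Applications 119, 1235–1256.

14) Jaeger, H. (2000), "Observable operator models for discrete stochastic time series", Neural Computation 12, 1371–1398.

15) Gordon, N., Salmond, D. and Smith, A. (1993), "Novel approach to nonlinear/non-Gaussian Bayesian state estimation", IEE Proceedings F 140, 107–113.

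16) Wang, F.-Y. (1997), "Logarithmic Sobolev inequalities on noncompact Riemannian manifolds", Probability Theory and Related Fields 109, 417–424.

17) Dvoretzky, A., Wald, A. and Wolfowitz, J. (1951), "Elimination of randomization in certain statistical decision procedures and zero-sum two-person games", Annals of Mathematical Statistics 22, 1–21.

18) Amisano, G. and Giacomini, R. (2007), "Comparing density forecasts via weighted likelihood ratio tests", Journal of Business and Economic Statistics 25, 177–190.

19) Ibragimov, R. and Müller, U. K. (2010), "t-statistic based correlation and heterogeneity robust inference", Journal of Business and Economic Statistics 28, 453–468.

20) Billingsley, P. (1968), *Convergence of Probability Measures*, first edition, Wiley, Sections 20–21.
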